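\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\sigma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
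\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}

\title{Torelli theorem for the moduli spaces of triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A triple on a smooth complex projective curve $X$ is a homomorphism
$E_2\to E_1$ between vector bundles of ranks $n_2$ and $n_1$. Triples have
moduli spaces depending on a real parameter $\s$, and these spaces are in
general singular and reducible. We prove that, in genus $g\geq 4$, they
determine $X$ for all ranks with $n_1+n_2\geq 4$, all degrees and all
admissible values of $\s$, critical or not. The same holds for the stable
loci and, when $n_1\neq n_2$, for the spaces with fixed determinants. The
proof constructs a surface in the moduli space which is fibred over $X$ and
survives in every deformation. This reduces the problem for an arbitrary
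curve to the problem for a very general one.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g$. A triple
$T=(E_1,E_2,\phi)$ of type $(n_1,n_2,d_1,d_2)$ is a homomorphism
$\phi:E_2\to E_1$, where $E_i$ is a vector bundle of rank $n_i\geq1$ and degree
$d_i$. We write $\mu_i=d_i/n_i$ and always assume $\mu_1>\mu_2$. Stability of
triples involves a real parameter $\s$, and stable triples can exist only for
$\s\in(\s_m,\s_M)$, where
$$
 \s_m=\mu_1-\mu_2,\qquad
 \s_M=\Big(1+\frac{n_1+n_2}{|n_1-n_2|}\Big)(\mu_1-\mu_2),
$$
with $\s_M=\infty$ if $n_1=n_2$. The $\s$-polystable triples form a projective
variety $\cN_X(\s;n_1,n_2,d_1,d_2)$, see \cite{BGP,Sch}. Those with
$\det E_i\cong L_i$ form a closed subvariety $\cN_X(\s;n_1,n_2,L_1,L_2)$.
Varieties are reduced, but they may be reducible.

For $n_2=1$ these are the moduli spaces of pairs. Mu\~noz \cite{Mu} proved a
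Torelli theorem for them, and suggested that it should extend to triples of
arbitrary ranks. Our main results give this extension over the whole range of
degrees and parameters.

\begin{theorem}\label{thm:fixed}
Let $X$ be a curve of genus $g\geq4$. Let $N$ be either
$\cN_X(\s;n_1,n_2,L_1,L_2)$ or its stable locus, where $n_1\neq n_2$,
$n_1+n_2\geq4$ and $\s\in(\s_m,\s_M)$. Let $N'$ be a space of the same kind,
attached to a curve $X'$ of genus $g'\geq4$ and to data
$(\s';n_1',n_2',L_1',L_2')$. If $N$ and $N'$ are isomorphic varieties, then
$X\cong X'$.
\end{theorem}

\begin{theorem}\label{thm:nonfixed}
Let $X$ be a curve of genus $g\geq4$. Let $N$ be either
$\cN_X(\s;n_1,n_2,d_1,d_2)$ or its stable locus, where $n_1+n_2\geq4$ and
$\s\in(\s_m,\s_M)$. Let $N'$ be a space of the same kind, attached to a curve
$X'$ of genus $g'\geq4$ and to data $(\s';n_1',n_2',d_1',d_2')$. If $N$ and
$N'$ are isomorphic varieties, then $X\cong X'$.
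\end{theorem}

There is no coprimality assumption and no lower bound on the degrees, and
$\s$ may be critical. The ranks with $n_1+n_2\leq3$ lead to symmetric products
and to pairs of rank two. For these, the moduli space with fixed determinants
can be a projective space. Two further cases are not covered: the genera $2$
and $3$, and fixed determinants when $n_1=n_2$.

For moduli spaces of bundles, the Torelli theorem was proved in
\cite{MN,Ty,NR1} in the coprime case and in \cite{KP} in general, see also
\cite{AS}. Hwang and Ramanan \cite{HR} gave a proof based on Hecke curves.
There are versions for framed bundles \cite{BGM,AlB} and for Quot schemes
\cite{BSV}. The closest earlier work is \cite{Mu}. There the third cohomology
group is followed across the critical values of $\s$, and it is polarised by
means of complete threefolds in the stable locus. That method relies on the
smoothness of the stable locus. For $n_1,n_2\geq2$ smoothness is known when
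$\s\geq2g-2$ \cite{BGPG}, but it fails for small $\s$. The moduli space can
then have components of different dimensions (Remark \ref{rem:example}).

\medskip

We therefore argue differently, and never polarise the cohomology of $N$.
There is an open set $U$ of triples which are stable for all $\s$ at once. Its
closure is an irreducible component of $N$ which can be recognised
intrinsically. Using the Hecke cycles of Narasimhan and Ramanan \cite{NR2}, we
construct a projective surface $S$ immersed in $U$ with three properties:
\begin{itemize}
\item the Albanese image of $S$ is the curve $X$;
\item the group $H^3(S,\QQ)$ comes from the moduli space;
\item the normal bundle of $S$ has vanishing $H^1$.
\end{itemize}
Suppose that $N\cong N'$, and deform $X'$ to a very general curve $X'_t$. By
the third property $S$ follows the deformation, and by the first it produces a
deformation $X_t$ of $X$. The second property forces the Jacobians of $X_t$
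and $X'_t$ to be isogenous. A theorem of Bardelli and Pirola \cite{BP} then
gives $X_t\cong X'_t$, and we pass to the limit.

Sections \ref{sec:main}--\ref{sec:H3} control the singular space $N'$ along the
surface. The surface is constructed in Section \ref{sec:surface}, and the two
theorems are proved in Sections \ref{sec:curve} and \ref{sec:nonfixed}.

\section{Moduli spaces of triples}\label{sec:triples}

From now on $g\geq4$. Singular cohomology has rational coefficients unless
stated otherwise. We write $M^s(n,L)$ for the moduli space of stable bundles of
rank $n$ and determinant $L$. A stack with fixed determinant means a fibre of
the determinant map to the Jacobian.

We use the following standard facts about coherent sheaves on $X$.
\begin{enumerate}
\item[(F1)] The stack of sheaves $G$ of given rank and degree is smooth and
irreducible of dimension $-\chi(G,G)$. The stack of exact sequences
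$0\to G'\to G\to G''\to0$ is a vector bundle stack of relative dimension
$-\chi(G'',G')$ over the stack of pairs $(G',G'')$. So its dimension is
$-\chi(G,G)+\chi(G',G'')$. In positive rank, fixing $\det G$ lowers both
dimensions by $g$, as one sees by twisting. In particular the non-stable
bundles of rank $n\geq2$ have codimension at least $(n-1)(g-1)$.
\item[(F2)] The stack of sheaves of positive rank and fixed determinant is
irreducible and unirational.
\item[(F3)] If $G,G'$ are general bundles of given ranks and degrees, then
$H^0(G^*\ox G')=0$ or $H^1(G^*\ox G')=0$. This is a theorem of Hirschowitz,
see \cite{RT}.
\end{enumerate}

The $\s$-slope of a triple is $\mu_\s(T)=(d_1+d_2+\s n_2)/(n_1+n_2)$. Stability
and semistability are defined by comparing $\s$-slopes of subtriples, in which
one of the two bundles may be zero. Dualising exchanges the two ranks and
preserves $\s$-stability \cite{BGP}, so we assume $n_1\geq n_2$. Until Section
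\ref{sec:surface} we treat two situations together:
\begin{itemize}
\item \emph{fixed determinants}: $\cN=\cN_X(\s;n_1,n_2,L_1,L_2)$, with $n_1>n_2$;
\item \emph{non-fixed determinants}: $\cN=\cN_X(\s;n_1,n_2,d_1,d_2)$.
\end{itemize}
In both, $n_1+n_2\geq4$ and $\s\in(\s_m,\s_M)$. We denote the stable locus by
$\cN^s$, and put $\det T=(\det E_1,\det E_2)$.

For two triples $T',T''$, consider the complex
$$
 (E_1'^*\ox E_1'')\oplus(E_2'^*\ox E_2'')\longrightarrow E_2'^*\ox E_1'',
 \qquad (u_1,u_2)\mapsto \phi''u_2-u_1\phi'.
$$
Let $\HH^i(T',T'')$ be its hypercohomology, and let $\cH(T',T'')$ be its kernel,
the sheaf of homomorphisms from $T'$ to $T''$. The spaces $\HH^1(T,T)$ and
$\HH^2(T,T)$ contain the first order deformations of $T$ and their
obstructions \cite{BGPG}. The subspace $H^1(\cH(T,T))\subset\HH^1(T,T)$ consists
of the deformations which are locally trivial on $X$. The \emph{expected
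dimension} $e$ of $\cN$ is $1-\sum(-1)^i\dim\HH^i(T,T)$, lowered by $2g$ if the
determinants are fixed.

\begin{lemma}\label{lem:hom}
Let $T',T''$ be $\s$-stable triples of the same $\s$-slope. If
$\cH(T',T'')\neq0$, then $h^1(\cH(T',T''))\geq g-1$.
\end{lemma}

\begin{proof}
A stable subsheaf $G\subset\cH(T',T'')$ gives a non-zero map $G\ox T'\to T''$.
The triple $G\ox T'$ is $\s$-polystable by the Hitchin--Kobayashi
correspondence \cite{BGP}: one tensors a solution of the vortex equations with
a Hermite--Einstein metric on $G$. Hence $\deg G\leq0$. So
$\deg\cH(T',T'')\leq0$, and we apply Riemann--Roch.
\end{proof}

\subsection*{The stratification}
For a triple $T$ we write $K$, $I$ and $C$ for the kernel, image and cokernel of
$\phi$. We have $\rk C\geq\rk K$. If $T$ is $\s$-semistable then $I\neq0$,
because $\s>\s_m$. The cokernel of the complex attached to $(T,T)$ surjects onto
$K^*\ox C$ with torsion kernel, so
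\begin{equation}\label{eq:H2}
 \HH^2(T,T)\cong H^1(K^*\ox C).
\end{equation}

As in \cite{GPHS}, we stratify the stack of triples by the rank and degree of
$C$. We give each stratum the structure coming from the flattening
stratification of $C$. It then parametrises pairs of exact sequences
$$
 0\to K\to E_2\to I\to0,\qquad 0\to I\to E_1\to C\to0 .
$$
By (F1), a stratum is open in a vector bundle stack over the stack of all
$(K,I,C)$. Thus it is smooth and irreducible, and its stable triples form a
subvariety of $\cN$ of dimension $e-\chi(K,C)$. If $I\neq0$ and $\rk C>0$, then
$\det$ is a smooth map on the stratum, and by (F2) the same statements hold
with fixed determinants. The description works over any family of curves, so
the strata are smooth over the base of the family.

The stratum $K=0$ is open, and we call it the \emph{main stratum}. On it we
write $E_3=C$, a sheaf of rank $n_3=n_1-n_2$. If $n_3>0$, its slope $\mu_3$
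satisfies $\mu_2<\mu_1<\mu_3$, and $\s_M=2(\mu_3-\mu_2)$.

\section{The main component}\label{sec:main}

\begin{definition}
Let $U$ be the set of triples such that $\phi$ is injective, $E_1$ and $E_2$ are
stable and, if $n_1>n_2$, the cokernel $E_3$ is a stable vector bundle.
\end{definition}

\begin{lemma}\label{lem:U}
A triple in $U$ is $\s$-stable for every $\s\in(\s_m,\s_M)$.
\end{lemma}

\begin{proof}
For a proper non-zero subtriple $T'$, the function
$$
 \delta(\s)=d_1'+d_2'+\s n_2'-(n_1'+n_2')\mu_\s(T)
$$
is affine, and we must show that it is negative on $(\s_m,\s_M)$. Since
$\mu_{\s_m}(T)=\mu_1$, we have
$\delta(\s_m)=(d_1'-n_1'\mu_1)+(d_2'-n_2'\mu_2)$. This is negative unless
$T'=(E_1,0,0)$. In that case $\delta(\s_m)=0$ and $\delta$ is strictly
decreasing.

If $n_1=n_2$, the slope of $\delta$ is $(n_2'-n_1')/2\leq0$, and we are done. If
$n_1>n_2$, then $\mu_{\s_M}(T)=\mu_3$. Let $a\geq n_2'$ be the rank of
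$E_1'\cap E_2$. Then $d_1'\leq a\mu_2+(n_1'-a)\mu_3$ and $d_2'\leq n_2'\mu_2$. So
$\delta(\s_M)\leq(n_2'-a)(\mu_3-\mu_2)\leq0$.
\end{proof}

Hence $U$ is a smooth open subset of $\cN^s$. The next result shows that it is
large. For $n_1>n_2$ it is a quantitative form of the stability of general
extensions, proved in \cite{RT}.

\begin{proposition}\label{prop:P}
Let $U_L\subset U$ be the fibre of $\det$ over $(L_1,L_2)$. Assume one of the
following:
\begin{enumerate}
\item $n_1>n_2$, and put $M=M^s(n_2,L_2)\times M^s(n_3,L_1\ox L_2^{-1})$;
\item $n_1=n_2$, $d_1-d_2\geq g$ and $(L_1,L_2)$ is general, and put
$M=M^s(n_1,L_1)$.
\end{enumerate}
Then there is a smooth projective morphism $P\to M$ with rationally connected
fibres, such that $U_L$ is open in $P$ with complement of codimension at least
$g-1$.
\end{proposition}

\begin{proof}
(1) For $(E_2,E_3)\in M$ we have $\Hom(E_3,E_2)=0$. Let $P\to M$ be the \'etale
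locally trivial bundle with fibres $\PP\Ext^1(E_3,E_2)$. Then $U_L$ is the locus
where the middle term $E_1$ is stable.

Suppose that $E'\subset E_1$ is a proper subbundle of slope at least $\mu_1$,
with quotient $E''$. Let $A=E'\cap E_2$, let $B$ be the image of $E'$ in $E_3$,
and put $A''=E_2/A$ and $B''=E_3/B$. Denote the ranks by $a,b,a'',b''$. The
extension class lies in the kernel of the surjection
$\Ext^1(E_3,E_2)\to\Ext^1(B,A'')$. This kernel has codimension at least
$-\chi(B,A'')$. By (F1), the locus of such extensions, for given ranks and
degrees of $A$ and $B$, has codimension in $P$ at least
$$
 c=-\chi(A,A'')-\chi(B,B'')-\chi(B,A'')=-\chi(E',E'')+\chi(A,B'').
$$
The slope of $E'$ gives $-\chi(E',E'')\geq(a+b)(a''+b'')(g-1)$. Since
$\deg A\leq a\mu_2$ and $\deg B''\geq b''\mu_3$, we also have
$\chi(A,B'')\geq-ab''(g-1)$. Therefore
$$
 c\geq\big(aa''+b(a''+b'')\big)(g-1).
$$
Now $a''+b''>0$. Also $b>0$, because subsheaves of $E_2$ have slope less than
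$\mu_1$. So $c\geq g-1$.

(2) Let $P$ parametrise the $E_1\in M$ together with a subsheaf $E_2$ of full
rank and determinant $L_2$. Put $d=d_1-d_2$. The main stratum is smooth over the
stack of pairs $(E_1,E_3)$, and also over the stack of pairs $(E_2,E_3)$. The
stack of torsion sheaves of length $d$ is smooth and dominates $\Jac^dX$, so it
is smooth over a general point. Hence $P\to M$ is smooth, and so is the map
sending a point of $P$ to $E_2$ in the stack of bundles with determinant $L_2$.
The codimension estimate follows from (F1).

A fibre of $P\to M$ maps onto $|L_1\ox L_2^{-1}|$. The fibres of this map are
products of punctual Quot schemes, hence connected, and the general one is
$(\PP^{n_1-1})^d$. So the fibres of $P\to M$ are rationally connected.
\end{proof}

If $n_1=n_2$ and $d_1-d_2<g$, the set $U$ is still non-empty, since the main
stratum is irreducible and smooth over each of the two stacks of bundles. In
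all cases we define the \emph{main component} $Z$ of $\cN$ to be the closure of
$U$. It has the expected dimension $e$. In the next statement, Albanese maps are
those of smooth projective models.

\begin{proposition}\label{prop:components}
With fixed determinants, $Z$ is unirational, and every other irreducible
component of $\cN$ dominates $\Jac X$.

With non-fixed determinants, $\det$ is the Albanese map of $Z$, and every other
component dominates $(\Jac X)^3$. The map $\det$ is surjective on $Z$ unless
$n_1=n_2$ and $d=d_1-d_2<g$. In that case its image consists of the pairs with
$L_1\ox L_2^{-1}\in W_d$, where $W_d\subset\Jac^dX$ is the locus of effective
classes.
\end{proposition}

\begin{proof}
The statements on $Z$ follow from (F1), (F2) and Proposition \ref{prop:P}. In
the last case, note that the image of $\det$ is birational to
$\Jac X\times\mathrm{Sym}^dX$ and that the general fibre is unirational.

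Let $T=\bigoplus T_i$, with $T_i$ stable, be a general point of another
component. Then $K\neq0$, because the main stratum is irreducible. So $K$, $I$
and $C$ all have positive rank. By moving each $T_i$ in its own stratum we can
vary $\det K$, $\det I$ and $\det C$ independently. If $\det T$ is fixed, then
$\det I$ can still be varied freely.
\end{proof}

\begin{remark}\label{rem:example}
Take the type $(3,2,1,-1)$ and the stratum where $I$ is a line bundle of degree
$0$. For its general member $E_1$ and $E_2$ are stable, so the triple is stable
for $\s$ close to $\s_m$. Here $\chi(K,C)=5-2g$. Thus $\cN$ has a component of
dimension at least $\dim Z+2g-5$.
\end{remark}

\section{Smooth points and a codimension estimate}\label{sec:codim}

Let $Z^{\rm reg}$ be the set of points of $Z$ at which the variety $\cN$ is
smooth. It is open in $\cN$ and contains $U$. Put $Y=Z^{\rm reg}\cap\cN^s$.

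\begin{proposition}\label{prop:ss}
The set $Z^{\rm reg}-Y$ has codimension at least $g-1$ in $Z^{\rm reg}$.
\end{proposition}

\begin{proof}
Let $D$ be an irreducible component of $Z^{\rm reg}-Y$, and let
$T=\bigoplus_{i=1}^mT_i$, with $m\geq2$, be a general point of $D$. Small
deformations of the summands (preserving $\det T$, if it is fixed) stay in $D$.
Twisting by line bundles, we see that the $T_i$ are pairwise non-isomorphic.

Let $\cW$ be either the stratum of $T$, or the whole stack if this is smooth at
$T$. The group $(\CC^*)^m$ of automorphisms of $T$ splits the tangent space of
$\cW$ as
$$
 A_0\oplus\bigoplus_{i\neq j}A_{ij},\qquad
 H^1(\cH(T_i,T_j))\subset A_{ij}\subset\HH^1(T_i,T_j),
$$
where $A_0$ is the fixed part and $\dim A_0=\dim D$. By Luna's slice theorem, the
image of $\cW$ in $\cN$ is, \'etale locally at $T$, the quotient of this space by
$(\CC^*)^m$.

Draw an arrow $i\to j$ when $A_{ij}\neq0$. If the arrow lies on an oriented cycle,
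the quotient has dimension at least $\dim A_0+\dim A_{ij}$. Indeed, multiplying
the coordinates of $A_{ij}$ by one coordinate from each other arrow of the cycle
gives algebraically independent invariants. Since $\cN=Z$ near $T$, Lemma
\ref{lem:hom} reduces us to the following claim: \emph{for a suitable $\cW$, some
arrow $i\to j$ with $\cH(T_i,T_j)\neq0$ lies on an oriented cycle.}

Whether $\cH(T_i,T_j)$ vanishes can be tested over the function field $k$ of $X$.
There every triple is a sum of copies of $(k\to0)$, $(k\xrightarrow{\sim}k)$ and
$(0\to k)$.

Suppose first that $\HH^2(T,T)=0$. Then the whole stack is smooth at $T$. This
holds with fixed determinants too, since $\det$ is already submersive on the
stratum. Take $\cW$ to be the whole stack. As $T$ is a limit of stable triples,
the graph is strongly connected, so every arrow lies on a cycle. Choose $i$ with
$I_i\neq0$, and any $j\neq i$. Then $\cH(T_i,T_j)\neq0$ or $\cH(T_j,T_i)\neq0$,
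and the claim follows.

Suppose now that $\HH^2(T,T)\neq0$, and take $\cW$ to be the stratum. By
\eqref{eq:H2}, $\rk C\geq\rk K>0$. There are three cases.
\begin{itemize}
\item Two summands $T_i,T_j$ have non-zero kernels. Then $\cH(T_i,T_j)$ and
$\cH(T_j,T_i)$ are both non-zero, and we have a cycle.
\item Two summands $T_i,T_j$ have non-zero cokernels. We may choose them so that
$\rk C_i>0$, and then $\cH(T_i,T_j)\neq0$. If $\rk C_j>0$, then
$\cH(T_j,T_i)\neq0$ too. If $C_j$ is torsion, then $A_{ji}$ surjects onto
$\Ext^1(C_j,C_i)\neq0$, by the description of the stratum. Again we have a cycle.
\item Each of $K$ and $C$ comes from a single summand. Moving the summands in
their strata, we see that $(K,C)$ is a general pair of bundles. With fixed
determinants the pair is constrained by
$\det C\ox\det K^{-1}\cong L_1\ox L_2^{-1}$. But then $\rk C\neq\rk K$, so it is
general up to twisting both members by the same line bundle. By (F3) and
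\eqref{eq:H2}, $\Hom(K,C)=0$.

A first order deformation of $T$ induces a map $K\to C$, which vanishes exactly
when the cokernel stays flat. So the smooth stratum of $T$ has the same tangent
space as the whole stack, and is therefore open at $T$. This is impossible,
because the polystable triple $T$ lies in the closure of the main stratum.
\qedhere
\end{itemize}
\end{proof}

We now let the curve move. Choose a smooth connected variety $B$ and a family of
smooth curves $\cX\to B$ with a section, such that $B\to M_g$ is dominant and the
fibre over some point $0\in B$ is $X$. We may choose it so that $L_1$ and $L_2$
extend to $\cX$. Let $\cY$ be the open subset of the relative moduli scheme of
$\s$-stable triples on which the map to $B$ is smooth of relative dimension $e$.

\begin{lemma}\label{lem:smooth}
The variety $Y$ is an open subset of the fibre of $\cY$ over $0$.
\end{lemma}

\begin{proof}
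By deformation theory, near a stable triple the relative moduli scheme is the
zero scheme of $k$ functions, for some $k$, on a germ which is smooth over $B$ of
relative dimension $e+k$. Near a point $y\in Y$, the fibre over $0$ has $Z$ as its
only component. So this fibre has dimension $e$, and it is a local complete
intersection. It is smooth along $U$, hence it is reduced near $y$. Its reduction
is smooth at $y$ by the definition of $Y$. Therefore the $k$ functions have
independent differentials along the fibre at $y$.
\end{proof}

\section{The third cohomology group}\label{sec:H3}

For a smooth variety $V$, the lowest weight part $W_kH^k(V)$ is the image of the
cohomology of any smooth compactification. In particular it surjects onto
$W_kH^k(V')$ for each open subset $V'\subset V$.

A cycle class $\Gamma\in\CH^2(\cX\times_B\cY)_\QQ$ restricts to $X\times Y$, and so
gives a map $\Gamma_*:H^1(X)\to W_3H^3(Y)$. Let $\mathfrak d$ be the ideal
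generated by the pull-back of $H^1(\Jac^{d_1}X\times\Jac^{d_2}X)$ under $\det$.
It is zero if the determinants are fixed.

\begin{proposition}\label{prop:H3}
Modulo $\mathfrak d$, the space $W_3H^3(Y)$ is spanned by the images of the maps
$\Gamma_*$, for $\Gamma\in\CH^2(\cX\times_B\cY)_\QQ$.
\end{proposition}

\begin{proof}
If $n_3>0$, we subdivide the main stratum according to the length $t$ of the
torsion of $E_3$. These pieces have codimension $n_3t$. By semicontinuity, there
are open sets $\cY^0\subset\cY^1\subset\dots\subset\cY^r=\cY$ whose successive
differences are the strata. Here $\cY^0$ is the main stratum if $n_3=0$, and its
piece $t=0$ otherwise. Put $Y^k=Y\cap\cY^k$.

We show by induction on $k$ that $W_3H^3(Y^k)$ is spanned by classes of two kinds:
\begin{enumerate}
\item[(a)] the classes $\Gamma_*\alpha$, with $\alpha\in H^1(X)$ and
$\Gamma\in\CH^2(\cX\times_B\cY^k)_\QQ$;
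\item[(b)] the classes $\det^*\eta\cup u$, with $\eta$ of degree one and
$u\in W_2H^2(Y^k)$.
\end{enumerate}

The stack of triples over $Y^0$ is a $\CC^*$-gerbe, so its rational cohomology is
a polynomial ring in one variable over $H^*(Y^0)$. It is open in a vector bundle
stack over the stack of pairs $(E_2,E_3)$, where $E_3$ is a vector bundle if
$n_3>0$ and a torsion sheaf otherwise. The cohomology of the latter stack is
generated by the K\"unneth components of the Chern classes of the universal
sheaves \cite{AB,He}. Therefore, modulo classes (b), the space $W_3H^3(Y^0)$ is
spanned by the K\"unneth components of $\ch_2(\End\cE_1)$ and $\ch_2(\End\cE_2)$.
The bundles $\End\cE_i$ descend to $\cX\times_B\cY$. This settles the case $k=0$.

Let $k>0$ and $D=Y^k-Y^{k-1}$. Classes of either kind on $Y^{k-1}$ extend to
classes of the same kind on $Y^k$. So we only have to consider the kernel of
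$W_3H^3(Y^k)\to H^3(Y^{k-1})$. It vanishes if $D$ has codimension at least $2$.
Otherwise $D$ is a smooth divisor, and by strictness of the weight filtration the
kernel is the Gysin image of $W_1H^1(D)$. There are two possibilities for $D$.
\begin{itemize}
\item We have $K\neq0$ on $D$. Let $\rho:D\to\Jac X$ be given by $\det I$.
\item We have $K=0$ and $n_3=t=1$ on $D$. Let $\rho:D\to X$ be given by the
support of the torsion.
\end{itemize}
In both cases, by (F1) and (F2), the map $(\rho,\det)$ is dominant with
unirational general fibre. (If the determinants are fixed, the target of $\det$ is
a point.) So $W_1H^1(D)$ is spanned by pull-backs under $\rho$ and $\det$. The
pull-backs under $\det$ have Gysin images of the kind (b).

The divisor $D$ is cut out on $Y^k$ by the stratum $\cY^k-\cY^{k-1}$. This stratum
is smooth over $B$, and $\rho$ is defined on it. Pull back by $\rho$ the first Chern
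class of the Poincar\'e bundle, or the class of the diagonal, and push it forward
to $\cX\times_B\cY^k$. The resulting cycle shows that the pull-backs under $\rho$
have Gysin images of the kind (a).
\end{proof}

\section{Surfaces which survive deformation}\label{sec:surface}

For a family $\cE$ of stable bundles on $X$ parametrised by a smooth variety $V$,
let $\psi:H^1(X)\to W_3H^3(V)$ be the map induced by $\ch_2(\End\cE)$. It depends
only on the classifying map from $V$ to the moduli space.

\begin{theorem}\label{thm:surface}
Let $M=M^s(n,L)\times M^s(n',L')$, with $n\geq2$ and $n'\geq1$. Let $P\to M$ be a
smooth projective morphism with rationally connected fibres, and let $R\subset P$
be a closed subset of codimension at least $3$. Then there are a smooth projective
surface $S$, a morphism $a:S\to X$ and an immersion $h:S\to P-R$ such that:
\begin{enumerate}
\item the normal bundle $N_h$ satisfies $H^1(S,N_h)=0$;
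\item $a^*:H^1(X,\ZZ)\to H^1(S,\ZZ)$ is an isomorphism;
\item $h^*\psi:H^1(X)\to H^3(S)$ is an isomorphism, where $\psi$ comes from the
first factor of $M$.
\end{enumerate}
\end{theorem}

Here an immersion is a morphism with injective differential. After twisting, we
may assume that $d=\deg L$ and $\deg L'$ are as large as we wish.

Let $\cK$ be the variety of all $(x,F,E')$, where $x\in X$, $E'\in M^s(n',L')$, and
$F$ is a bundle of rank $n$ and determinant $L(x)$ such that
\begin{equation}\label{eq:01}
 \mu(F')<d/n\quad\text{for every proper subbundle }F'\subset F .
\end{equation}
It is smooth over $X$. The kernel $E$ of any surjection $F\to\CC_x$ lies in
$M^s(n,L)$. So we have a $\PP^{n-1}$-bundle $H\to\cK$ and a morphism $q:H\to M$,
given by $(E,E')$. The fibre $H_x$ over $x\in X$ is an open subset of the bundle
over $M$ with fibres $\PP(E_x)$, via the line $\ker(E_x\to F_x)$. In particular
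$q|_{H_x}$ is smooth. The next lemma is essentially in \cite{NR2}.

\begin{lemma}\label{lem:hecke}
Let $\PP$ be the fibre of $H$ over $\kappa\in\cK$. Then $q|_\PP$ is an immersion. Its
normal bundle $N_\kappa$ is generated by $T_{\cK/X,\kappa}$ and has no higher
cohomology, and the map $T_\kappa\cK\to H^0(N_\kappa)$ is an isomorphism.
\end{lemma}

\begin{proof}
By \eqref{eq:01} and the stability of $E$, a non-zero map $E\to F$ is injective. Its
determinant lies in the one-dimensional space $H^0(\cO(x))$. A pencil of such maps
would contain one with zero determinant, so $\Hom(E,F)=\CC$. Hence the differential
$\Hom(E,\CC_x)\to\Ext^1(E,E)$ of $q|_\PP$ is injective.

On $\PP\times X$ we have $0\to\cE\to F\to\cO_{\PP\times\{x\}}(1)\to0$. Restricting to
$\PP\times\{x\}$ gives $0\to\cO(1)\to\cE_x\to\Omega^1_\PP(1)\to0$. So the relative
tangent bundle of $q|_{H_x}$ restricts to $\Omega^1_\PP$, and we obtain
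$$
 0\longrightarrow\Omega^1_\PP\longrightarrow T_{\cK/X,\kappa}\ox\cO_\PP
 \longrightarrow N_\kappa\longrightarrow0 .
$$
Thus $N_\kappa$ has no higher cohomology, and $T_{\cK/X,\kappa}$ is a hyperplane in
$H^0(N_\kappa)$. Finally, the sheaf $R^1p_{X*}\cE(-1)$ is the structure sheaf of the
point $x$, and this remains true in families. So a first order deformation of $\kappa$
which does not move the immersion does not move $x$. Therefore
$T_\kappa\cK\to H^0(N_\kappa)$ is injective, hence bijective.
\end{proof}

\begin{lemma}\label{lem:section}
The map $\cK\to X$ has a section $s$ such that $H^1(X,s^*T_{\cK/X}(-2x))=0$ for all
$x\in X$.
\end{lemma}

\begin{proof}
Let $V$ be the vector bundle on $X$ with fibres $V_x=\Ext^1(L(x),\cO^{n-1})$. We claim
that the extensions whose middle term $F$ violates \eqref{eq:01} have codimension at
least $2$ in $V_x$.

The stack $V_x/\CC^*$ parametrises bundles $F$ of determinant $L(x)$ together with
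$n-1$ everywhere independent sections. Where $H^1(F)=0$, it is smooth over the stack of
bundles with determinant $L(x)$. By (F1), the bundles for which \eqref{eq:01} fails in
rank $k$ have codimension at least $k(n-k)(g-1)-k\geq2$.

If $H^1(F)\neq0$, then $F$ has a quotient line bundle of degree at most $2g-2$. By
(F1), such bundles have codimension at least $d-n(2g-2)$. For our extensions
$h^1(F)\leq(n-1)g$, so the dimension of the fibres of $V_x/\CC^*$ over the stack of
bundles jumps by at most $(n-1)^2g$. As $d$ is large, the claim follows.

The same argument applies to stability of the middle term in the trivial bundle $V'$
with fibre $\Ext^1(L',\cO^{n'-1})$. We get an open subset of $V\oplus V'$, invariant
under scaling and with complement of codimension at least $2$, which maps smoothly to
$\cK$. Let $A$ be a line bundle of large degree on $X$. A general section of
$(V\oplus V')\ox A$ misses the complement, so it defines a section $s$ of $\cK$. The
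bundle $s^*T_{\cK/X}$ is a quotient of $(V\oplus V')\ox A$, which gives the vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
\emph{Step 1: a scroll in $M$.} The sections with the property in Lemma
\ref{lem:section} form a smooth scheme, and taking their $1$-jets at any point of $X$
is a smooth map. Let $s$ be general in a component of this scheme, and let
$p:W=s^*H\to X$. It is a projective bundle, with $\dim W=n$.

The map $q:W\to M$ fails to be an immersion at a point $w$ over $x$ exactly when the
section $ds(\partial_x)\in H^0(N_{s(x)})$ vanishes at $w$. By Lemma \ref{lem:hecke}, this
condition on the pair $(s,w)$ has codimension
$$
 \rk N_{s(x)}\geq(n^2-1)(g-1)-(n-1)>n .
$$
So $q|_W$ is an immersion. Put $N'=q^*T_M/T_{W/X}$. The normal bundle of $W$ is
$N_W=N'/p^*T_X$. Lemma \ref{lem:hecke} gives $Rp_*N'=s^*T_\cK$, so
$Rp_*N_W=s^*T_\cK/T_X\cong s^*T_{\cK/X}$. Hence $H^1(W,N_W)=0$.

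\emph{Step 2: lifting to $P$.} Let $Q=W\times_MP$. This smooth projective variety is
immersed in $P$, and its normal bundle $N_Q$ is the pull-back of $N_W$. The fibres of
$Q\to W$ are rationally connected, so
\begin{equation}\label{eq:Q}
 H^1(Q,N_Q)=0,\qquad H^1(Q,\ZZ)=H^1(X,\ZZ),\qquad H^2(Q,\cO_Q)=0 .
\end{equation}
The total space of the family of scrolls is smooth over $H$, hence over $M$. As $s$ is
general, the preimage of $R$ has codimension at least $3$ in $Q$.

\emph{Step 3: cutting down.} Suppose that $\dim Q\geq3$, and let $Q'$ be a general
member of a large multiple of an ample linear system on $Q$. Its normal bundle in $P$ is
an extension
$$
 0\longrightarrow\cO_{Q'}(Q')\longrightarrow N_{Q'}\longrightarrow N_Q|_{Q'}
 \longrightarrow0 .
$$
The left term has no $H^1$, because $H^1(\cO_Q(Q'))=H^2(\cO_Q)=0$. The right term has no
$H^1$, because $H^1(N_Q)=0$ and, by Serre duality and vanishing, $H^2(N_Q(-Q'))=0$. So
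$H^1(N_{Q'})=0$. By the Lefschetz theorem, $Q'$ inherits the second property in
\eqref{eq:Q}, and also the third if $\dim Q'\geq3$. Repeating this, we reach a surface
$S$ which misses $R$ and satisfies (1) and (2).

\emph{Step 4: the classes $\psi$.} By Tsen's theorem, $s$ is given by a bundle $\cF$ on
$X\times X$. On $W\times X$ we have
$$
 0\longrightarrow\cE\longrightarrow(p\times1)^*\cF\longrightarrow\cO_W(1)|_\Delta
 \longrightarrow0,
$$
where $\Delta$ is the graph of $p$. Put $\xi=c_1(\cO_W(1))$. Then $\ch_2(\End\cE)$ equals
$-2n\,[\Delta]\,\xi$ plus a class pulled back from $X\times X$. The latter has no
component in $H^3(W)\ox H^1(X)$. So $\psi(\alpha)=\pm2n\,p^*\alpha\cup\xi$ on $W$, and
$$
 \int_Sh^*\psi(\alpha)\cup a^*\beta=\pm2n\,(\xi\cdot S_x)\int_X\alpha\cup\beta .
$$
A general fibre $S_x$ is a complete intersection of ample divisors in $Q_x$. The class
$\xi$ is represented on $Q_x$ by a non-zero effective divisor. Thus $\xi\cdot S_x>0$. As
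$\dim H^3(S)=2g$, this proves (3).
\end{proof}

\section{Reconstructing the curve}\label{sec:curve}

We need two classical results.
\begin{itemize}
\item (Kodaira \cite{Ko}, Horikawa \cite{Ho}.) Let $h:S\to V$ be an immersion of a
compact complex manifold into a complex manifold, with $H^1(S,N_h)=0$. For every smooth
family $V_t$ with $V_0=V$, there is for small $t$ a deformation $S_t$ of $S$, together
with a holomorphic family of maps $h_t:S_t\to V_t$ extending $h$.
\item (Bardelli--Pirola \cite{BP}.) The Jacobian of a very general curve of genus at
least $4$ is not isogenous to the Jacobian of any other smooth curve.
\end{itemize}

\begin{proposition}\label{prop:criterion}
Let $\cX'\to B$ be a family of smooth curves of genus $g'\geq4$ over a smooth connected
variety which dominates $M_{g'}$. Let $X'$ be the fibre over $0\in B$. Let
$\mathcal V\to B$ be a smooth family of quasi-projective varieties, and let $h:S\to V_0$
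be an immersion of a smooth projective surface with $H^1(S,N_h)=0$. Assume that
\begin{itemize}
\item some morphism $S\to X$ induces $H^1(X,\ZZ)\cong H^1(S,\ZZ)$;
\item for some $\Gamma\in\CH^2(\cX'\times_B\mathcal V)_\QQ$, the map
$h^*\Gamma_*:H^1(X')\to H^3(S)$ is non-zero.
\end{itemize}
Then $g'\leq g$, and if $g'=g$ then $X\cong X'$.
\end{proposition}

\begin{proof}
Deform $h$ to $h_t:S_t\to V_t$, for $t$ in a small ball around $0$ in $B$. The surfaces
$S_t$ are K\"ahler.

The cup product $\Lambda^2H^1(S_t)\to H^2(S_t)$ has one-dimensional image, because this
holds for $t=0$. The image is a Hodge substructure, so it is of type $(1,1)$. Hence any
two holomorphic $1$-forms on $S_t$ have zero wedge product, and the Albanese image of $S_t$
is a curve $X_t$. Such an image is smooth, and its Jacobian is the Albanese variety. So
$X_t$ has genus $g$ and $H^1(X_t,\ZZ)=H^1(S_t,\ZZ)$. The intersection form of $X_t$ is
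unimodular and proportional to the cup product on $S_t$, so it is independent of $t$. Thus
the principally polarised Jacobian of $X_t$ varies continuously with $t$, and it equals that
of $X$ at $t=0$.

The maps $h_t^*\Gamma_*:H^1(X'_t)\to H^3(S_t)(1)$ are morphisms of Hodge structures. They are
constant as linear maps, hence non-zero. Since $H^3(S_t)$ is dual to $H^1(X_t)$, we get a
non-zero homomorphism between $\Jac X'_t$ and $\Jac X_t$. For very general $t$ the first
Jacobian is simple, so $g'\leq g$.

If $g'=g$, the two Jacobians are isogenous for very general $t$, and then $X_t\cong X'_t$ by
\cite{BP}. These values of $t$ are dense in the ball. Letting $t\to0$ in the Hausdorff space
$A_g$, we find that $X$ and $X'$ have isomorphic principally polarised Jacobians. The classical
Torelli theorem gives $X\cong X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $f:N\to N'$ be an isomorphism. We mark with a prime the objects attached to $N'$. By
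Proposition \ref{prop:components}, the main components are the only unirational ones, so $f$
matches them. Hence $f(U)\subset Z'^{\rm reg}$.

Let $U^\circ=U\cap f^{-1}(Y')$. By Propositions \ref{prop:P} and \ref{prop:ss}, the complement
of $U^\circ$ in $P$ has codimension at least $3$. Since $n_1+n_2\geq4$, one of the ranks
$n_2,n_3$ is at least $2$. So Theorem \ref{thm:surface} gives a surface $h:S\to U^\circ$. We
regard $U^\circ$ as an open subset of $Y'$ by means of $f$.

The classes $\psi(\alpha)$ lie in $W_3H^3(U^\circ)$, so they extend to $W_3H^3(Y')$. Therefore
$h^*:W_3H^3(Y')\to H^3(S)$ is surjective. By Proposition \ref{prop:H3}, there is a class
$\Gamma\in\CH^2(\cX'\times_B\cY')_\QQ$ with $h^*\Gamma_*\neq0$. By Lemma \ref{lem:smooth}, we
can apply Proposition \ref{prop:criterion} to $\cY'\to B$. It gives $g'\leq g$. Exchanging $N$
and $N'$ we get $g=g'$, and then $X\cong X'$.
\end{proof}

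\section{The case of non-fixed determinant}\label{sec:nonfixed}

\begin{proof}[Proof of Theorem \ref{thm:nonfixed}]
Let $f:N\to N'$ be an isomorphism. By Proposition \ref{prop:components}, the main component is
the unique component whose Albanese variety has the least dimension, and this dimension is $2g$.
So $g=g'$, and $f$ matches the main components. Moreover $f$ induces an isomorphism of their
Albanese varieties which is compatible with the maps $\det$.

Suppose first that $\det$ is not surjective on $Z$. Then the same holds on $Z'$. So $n_1=n_2$,
$n_1'=n_2'$, and $d_1-d_2=d_1'-d_2'=d$ with $0<d<g$. The identity component of the stabiliser of
the Albanese image is the diagonal copy of $\Jac X$. Dividing by it, we get an isomorphism
$\Jac^dX\cong\Jac^dX'$ which takes $W_d$ to $W'_d$. By Poincar\'e's formula, the two principal
polarisations satisfy $\theta^{g-d}=\theta'^{\,g-d}$. Thus any $g-d$ of the $g$ positive
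eigenvalues of $\theta'$ with respect to $\theta$ have product $1$. As $0<g-d<g$, all the
eigenvalues equal $1$. So $\theta=\theta'$ and $X\cong X'$.

Suppose now that $\det$ is surjective on $Z$. Put $U^\circ=U\cap f^{-1}(Y')$ as before. Choose a
general pair $L=(L_1,L_2)$, and let $L'$ be the corresponding pair on $X'$. Then $f$ embeds the
fibre $U^\circ_L$ as an open subset of the fibre $Y'_{L'}$. By generic smoothness, $\det$ is smooth
along $Y'_{L'}$. By Propositions \ref{prop:P} and \ref{prop:ss}, the complement of $U^\circ_L$ in
$P$ has codimension at least $3$. So Theorem \ref{thm:surface} gives a surface $h:S\to U^\circ_L$.

The classes $\psi(\alpha)$ are defined on the whole of $U^\circ$, so they extend to $W_3H^3(Y')$.
The ideal $\mathfrak d'$ vanishes on $S$, because $S$ lies in a fibre of $\det$. Hence Proposition
\ref{prop:H3} again provides a class $\Gamma$ on $\cX'\times_B\cY'$ with $h^*\Gamma_*\neq0$.

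We may choose $B$ so that $L'$ extends to $\cX'$. The triples in $\cY'$ with these determinants form
a family over $B$ which is smooth along $Y'_{L'}$. Proposition \ref{prop:criterion}, applied to the
smooth locus of this family and to the restriction of $\Gamma$, gives $X\cong X'$.
\end{proof}

\end{document}
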